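\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathsf A}
\newcommand{\CC}{\mathsf C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Microscopic deformations of circular $\beta$-ensembles]{Microscopic deformations of circular $\beta$-ensembles:\\ a crystallization transition at $\beta=2$}
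\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study circular $\beta$-ensembles of $n$ particles whose weight is deformed, on the scale of the mean spacing, by $n$ attracting charges. The charges may be arranged periodically or irregularly. We prove that a phase transition occurs exactly at $\beta=2$, whatever the strength of the deformation. For $\beta>2$ the ensemble crystallizes: the number of particles in any arc has bounded variance, and the Gaussian fluctuations of random matrix theory disappear. For $\beta<2$ the averaged number variance is, to leading order, at least that of the undeformed ensemble. The analogue of the recurrence coefficient is $n^{1-2/\beta+o(1)}$ for $\beta<2$, is set by the deformation at $\beta=2$, and tends to $1$ for $\beta>2$. The proofs rest on a differential identity for deformed Jack measures under M\"obius transformations.
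\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Fix $\beta>0$, and consider random points $z_1,\dots,z_n$ on the unit circle $\T$ with law
\begin{equation}\label{eq:ens}
\frac1{Z_n}\prod_{i<j}|z_i-z_j|^\beta\prod_{j=1}^n\sigma_n(z_j)\frac{|\dd z_j|}{2\pi}.
\end{equation}
For $\sigma_n\equiv1$ this is the circular $\beta$-ensemble (C$\beta$E). It is very rigid, but it is not a crystal for any $\beta$: smooth linear statistics have Gaussian fluctuations of order one, and the number of points in an arc fluctuates on the scale $\sqrt{\log n}$ \cite{JM,Killip}. A general $\sigma_n$ describes a conditional thinning \cite{CG}. Each point of the C$\beta$E is kept with probability $\sigma_n(z_j)/\max\sigma_n$, and one conditions on all points being kept.

For $\beta=2$, \eqref{eq:ens} is an orthogonal polynomial ensemble. Deformations of such ensembles that live on the microscopic scale near one point have been analyzed at a soft edge \cite{GS}, at a hard edge \cite{MSZ} and in the bulk \cite{CACSS}. In the bulk, Candido, Alves, Chouteau, Santos and Silva discovered that a single defect of width $1/n$ adds an oscillating term of size $1/n$ to the recurrence coefficients. This size is borderline, since $n$ defects acting in phase could add up to an effect of order one. It leads to the question studied here: \emph{can a microscopic deformation, spread over the whole bulk, destroy random matrix behavior on large scales?}

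The answer is expected to depend on $\beta$. Forrester predicted a change of behavior of the log-gas at $\beta=2$ \cite{F84}, and the phase diagram of the log-gas in a periodic potential has been the subject of conjecture since the 1980s, see \cite{F89}. For the undeformed gas, the change in the decay of the pair correlation at $\beta=2$ was recently proved by Assiotis \cite{Assiotis}. Such information governs perturbation theory in the deformation. It does not decide what happens at fixed strength, where the density of \eqref{eq:ens} with respect to the C$\beta$E varies by factors exponential in $n$. Exact calculations rely on the determinantal or Pfaffian structure of $\beta=1,2,4$.

We answer the question, for every $\beta$ and every strength, for the weights
\begin{equation}\label{eq:sigma}
\sigma_n(z)=\prod_{k=1}^n|z-y_k|^{-\beta},\qquad y_1,\dots,y_n\in\D=\{|w|<1\}.
\end{equation}
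They describe $n$ fixed attracting unit charges. For $\beta=2$ they are the Bernstein--Szeg\H o weights.

\subsection{Statement of results}\hfill

The charges, which depend on $n$, lie at microscopic distance from $\T$.

\begin{assumption}[Assumptions on the deformation]\label{as}
There is $K\ge1$, independent of $n$, such that $1/(Kn)\le1-|y_k|\le K/n$ for all $k$, and every arc of length $K/n$ contains at least one and at most $K$ of the points $y_k/|y_k|$.
\end{assumption}

No periodicity is required. The periodic example is $y_k=a^{1/n}\ee^{2\pi\ii k/n}$ with $a\in(0,1)$ fixed, that is,
\begin{equation}\label{eq:per}
\sigma_n(\ee^{\ii x})=(1-2a\cos nx+a^2)^{-\beta/2}.
\end{equation}
It ranges from a weak cosine potential ($a$ near $0$) to a row of deep wells ($a$ near $1$). We set
$$
B(w)=\prod_{k=1}^n\frac{y_k-w}{1-w\bar y_k},\qquad \chi(w)=\prod_{j=1}^n(1-w\bar z_j).
$$
Let $N(I)$ be the number of particles in an arc $I$. Let $\mathcal V_n$ be the average of $\Var N(I)$ when the two endpoints of $I$ are independent and uniform on $\T$. For the C$\beta$E one has $\mathcal V_n=\frac{2}{\beta\pi^2}\log n+O(1)$.

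\begin{theorem}[The phase transition]\label{thm:main}
Let Assumption~\ref{as} hold.
\begin{enumerate}
\item[(i)] If $\beta<2$, then $\displaystyle\liminf_{n\to\infty}\frac{\mathcal V_n}{\log n}\ge\frac2{\beta\pi^2}$.
\item[(ii)] If $\beta=2$, then $\displaystyle\mathcal V_n=\frac2{\pi^3}\int_\D\frac{1-|B(w)|^2}{(1-|w|^2)^2}\log\frac1{|w|}\,\dd^2w$. For \eqref{eq:per} this is $\frac{1-a^2}{\pi^2}\log n+O(1)$.
\item[(iii)] If $\beta>2$, there are $C,c>0$, depending only on $\beta$ and $K$, such that for every $n$ and every arc $I$,
$$
\PP\big(|N(I)-\E N(I)|\ge x\big)\le C\ee^{-cx},\qquad x\ge0.
$$
\end{enumerate}
\end{theorem}

Thus an arbitrarily weak potential \eqref{eq:per} freezes the gas when $\beta>2$, while an arbitrarily strong one cannot even lower the coefficient of $\log n$ when $\beta<2$. In the frozen phase the characteristic polynomial becomes deterministic at all scales above the microscopic one. Put
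$$
\mathsf D(w)=\prod_{k=1}^n(1-w\bar y_k)^{1/2}(1-w/y_k)^{1/2}.
$$
Powers and logarithms of $\chi$ and $\mathsf D$ are defined by continuation from $w=0$.

\begin{theorem}[The characteristic polynomial]\label{thm:char}
Let Assumption~\ref{as} hold and $\beta>2$. There are $C,c>0$ such that
$$
\E\left|\big(\chi(w)/\mathsf D(w)\big)^{\beta/2-1}-1\right|^2\le\frac{C}{(n(1-|w|))^{c}},\qquad|w|\le1-\frac{4K}n.
$$
In particular, for every trigonometric polynomial $f$, the statistic $\sum_jf(z_j)$ tends to zero in probability after a deterministic centering.
\end{theorem}

The last result concerns
$$
\mathsf a_n=\big|\E[z_1\cdots z_n]\big|,\qquad \mathsf h_n=\E\int_\T|\chi(z)|^\beta\sigma_n(z)\frac{|\dd z|}{2\pi}.
$$
For $\beta=2$, Heine's formula shows that $\mathsf a_n$ is the modulus of the $n$-th recurrence (Verblunsky) coefficient of $\sigma_n$. In the same case, $\mathsf h_n/(n+1)$ is the squared norm of the monic orthogonal polynomial of degree $n$. For general $\beta$, $\mathsf a_n\in[0,1]$ measures how firmly the center of mass is locked to the charges, and $\mathsf h_n$ is the ratio of the partition functions with $n+1$ and $n$ particles.

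\begin{theorem}[Recurrence coefficients and norming constants]\label{thm:rec}
Let Assumption~\ref{as} hold and put $\mathsf b_n=|y_1\cdots y_n|$, so that $\mathsf b_n=a$ for \eqref{eq:per}. For some $c>0$, as $n\to\infty$,
$$
\mathsf a_n=\begin{cases}n^{1-2/\beta+o(1)},&\beta<2,\\ \mathsf b_n,&\beta=2,\\ 1-O(n^{-c}),&\beta>2,\end{cases}
\qquad
\mathsf h_n=\begin{cases}n^{\beta/2+o(1)},&\beta<2,\\ n+1,&\beta=2,\\ \mathsf b_n^{-\beta/2}\,n\,(1+O(n^{-c})),&\beta>2.\end{cases}
$$
\end{theorem}

For the C$\beta$E, $\mathsf h_n$ has order $n^{\beta/2}$ for every $\beta$. The deformation leaves this exponent intact for $\beta\le2$ and freezes it at $1$ for $\beta>2$.

The statements for $\beta=2$ are elementary and are included for comparison. To our knowledge, the transition had not been located for any deformed $\beta$-ensemble. It is the counterpart, for the one-component log-gas, of the transition predicted by Schmid and Bulgadaev \cite{Schmid,Bulgadaev} for a Gaussian field in a cosine potential. The independence of that critical point from the strength of the potential has been debated in the physics literature \cite{DD,PBM}; see \cite{Garban} for mathematical work on related lattice models. The ensemble \eqref{eq:ens} is not a perturbation of a Gaussian field, and we use no results on those models.

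We mention two limitations. In Theorem~\ref{thm:main}(i) we expect equality, but we prove only the lower bound. Also, the method uses the form \eqref{eq:sigma} and does not cover arbitrary periodic potentials.

The proofs begin by expanding $\prod_j\sigma_n(z_j)$ in Jack polynomials, as is done for multiplicative statistics in \cite{Gorbunov}, following \cite{JM}. This gives a probability measure on partitions whose weights involve $|P_\lambda(y)|^2$. We never evaluate these numbers, and use only two facts about them. First, they change by an explicit factor when a full column is added to $\lambda$. Second, moving the charges by the M\"obius map that sends $w$ to $0$ produces partition functions whose Laplacian in $w$ is a square plus the mean of an explicit observable. Maximum principles in $w$ then carry information from the scale $1-|w|\approx1/n$ to $w=0$, with no small parameter. The algebra behind the second fact is known. It underlies the M\"obius covariance of the kernels in \cite{FK}, and Kerov's operators and transition measures for Young diagrams \cite{Kerov,Okounkov}. What is new here is the identity of Proposition~\ref{prop:master} for deformed weights, and its use.

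\subsection{Structure of the paper}\hfill

Section~\ref{sec:model} introduces the measures on partitions, proves the differential identity, and relates one of the measures to \eqref{eq:ens}. Section~\ref{sec:asy} analyzes them for large $n$. Section~\ref{sec:cons} deduces the three theorems. Appendix~\ref{app} shows that $N(I)$ has a log-concave law.

\subsection{About the notation}\hfill

Throughout,
$$
\theta=\beta/2,\qquad\nu=\beta-1,\qquad\kappa=\theta(1-\theta),\qquad p_m(z)=\sum\nolimits_jz_j^m .
$$
Constants $C,c$, and those implicit in $O(\cdot)$, $\lesssim$, $\asymp$, may depend on $\beta$, $K$ and on fixed auxiliary parameters. They never depend on $n$, $w$ or $\lambda$. In asymptotic arguments $n$ is large. Inner products are linear in the first argument.

We write $\mu_w(z)=(z-w)/(1-\bar wz)$, acting coordinatewise on vectors. The operator $\LL=(1-|w|^2)^2\partial_w\partial_{\bar w}$ commutes with the automorphisms of $\D$. Green's formula reads
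\begin{equation}\label{eq:green}
\frac1{2\pi}\int_0^{2\pi}f(r\ee^{\ii x})\,\dd x-f(0)=\int\LL f\,\dd\gamma_r,\qquad
\dd\gamma_r=\frac2\pi\log_+\frac r{|w|}\,\frac{\dd^2w}{(1-|w|^2)^2},
\end{equation}
and $\gamma_r$ has total mass $-\log(1-r^2)$.

\section{The model measures}\label{sec:model}

The results of this section hold for every $y\in\D^n$.

\subsection{Jack polynomials and related quantities}\hfill

A signature is a weakly decreasing $\lambda\in\mathbb Z^n$. Let $\Lambda$ be the set of partitions, that is, signatures with $\lambda_n\ge0$. Let $e_i$ be the coordinate vectors and $\one=(1,\dots,1)$. Put $\ell_i=\lambda_i+\theta(n-i)$. On $\Lambda$ we define
\begin{equation}\label{eq:GS}
G=\sum_i\frac1{\ell_i+1}\le\frac{\log n}\theta+C,\qquad S=\sum_i\frac1{(\ell_i+1)^2}\le C .
\end{equation}

We recall some facts from \cite[Chapter VI, \S\S6 and 10]{Mac}. Let $P_\lambda$ be the monic Jack polynomial with parameter $1/\theta$, extended to signatures by $P_{\lambda+\one}=z_1\cdots z_nP_\lambda$. It is homogeneous and has real coefficients. Let $\|\cdot\|_k$ be the $L^2$ norm for the C$\beta$E with $k$ particles. The functions $J_\lambda=P_\lambda/\|P_\lambda\|_n$ form an orthonormal basis of the symmetric functions in $L^2$ of the $n$-particle C$\beta$E. For $k\ge n$, the Cauchy identity and the norm formula read
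\begin{equation}\label{eq:cauchy}
\prod_{j\le k}\prod_{l\le n}(1-x_lz_j)^{-\theta}=\sum_{\lambda\in\Lambda}c_\lambda P_\lambda(x)P_\lambda(z),\qquad
c_\lambda\|P_\lambda\|_k^2=\prod_{i=1}^n\frac{g(\lambda_i+\theta(k-i))}{g(\theta(k-i))},
\end{equation}
where $c_\lambda>0$ does not depend on $k$ and $g(\ell)=\Gamma(\ell+\theta)/\Gamma(\ell+1)$. In the orthonormal basis the Pieri rule is
\begin{equation}\label{eq:pieri}
p_1J_\lambda=\sum_iW_i(\lambda)J_{\lambda+e_i},\qquad
W_i(\lambda)^2=\prod_{j\ne i}\Big(1+\frac\kappa{(\ell_i-\ell_j)(\ell_i-\ell_j+1)}\Big),
\end{equation}
with $W_i(\lambda)=0$ unless both $\lambda$ and $\lambda+e_i$ are signatures. When they are, the $j$-th denominator is at least $\theta^2(i-j)^2$. Hence $0\le W_i\le C$, and for $\theta<1$ every nonzero $W_i$ is at least $1$.

The $J_\lambda$ are eigenfunctions of $\sum_j(z_j\partial_j)^2+\theta\sum_{j<k}\frac{z_j+z_k}{z_j-z_k}(z_j\partial_j-z_k\partial_k)$, with eigenvalues $\sum_i(\ell_i-\theta(n-1)/2)^2$ up to a common constant. Commuting this operator with $p_{\pm1}$ gives
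\begin{equation}\label{eq:sl2}
\sum_j\partial_jJ_\lambda=\sum_i\ell_iW_i(\lambda-e_i)J_{\lambda-e_i},\qquad
\sum_jz_j^2\partial_jJ_\lambda=\sum_i\big(\ell_i-\theta(n-1)\big)W_i(\lambda)J_{\lambda+e_i}.
\end{equation}

For a real function $\phi$ on $[0,\infty)$, define an operator $\A[\phi]$ on sequences indexed by $\Lambda$, and a function $\CC[\phi]$ on $\Lambda$, by
\begin{align*}
(\A[\phi]F)_\lambda&=\sum_iW_i(\lambda)\phi(\ell_i)F_{\lambda+e_i},\\
\CC[\phi](\lambda)&=\sum_iW_i(\lambda)^2\phi(\ell_i)-\sum_{i:\,\lambda-e_i\in\Lambda}W_i(\lambda-e_i)^2\phi(\ell_i-1).
\end{align*}
Functions on $\Lambda$ are identified with diagonal operators.

\begin{lemma}\label{lem:comm}
We have $[\A[\phi],\A[\psi]^*]=\CC[\phi\psi]$, also when $\phi$ and $\psi$ depend on the row $i$. Moreover,
\begin{equation}\label{eq:V}
\CC[1]=V:=1_{\{\lambda_n=0\}}W_n(\lambda-e_n)^2=1_{\{\lambda_n=0\}}\prod_{j<n}\Big(1+\frac\kappa{\ell_j(\ell_j+1)}\Big).
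\end{equation}
If $\theta\ne1$, $s>1$ and $\psi_s(\ell)=(\ell+1)/(\ell+s)$, then
\begin{equation}\label{eq:Q}
\CC[\psi_s]=\frac{s-1}\kappa\,(Q_s-1),\qquad Q_s=\prod_j\Big(1+\frac\kappa{(\ell_j+s)(\ell_j+s-1)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
An off-diagonal entry of the commutator joins $\lambda$ to $\lambda+e_i-e_j$ with $i\ne j$. It has two terms, passing through $\lambda+e_i$ and $\lambda-e_j$, and both carry the factor $\phi(\ell_i)\psi(\ell_j-1)$. They cancel because multiplication by $p_1$ commutes with its adjoint. The diagonal entries are $\CC[\phi\psi]$ by definition. The same commutation gives $\sum_iW_i(\lambda)^2=\sum_iW_i(\lambda-e_i)^2$, where the move from $\lambda_n=0$ to $-1$ is included. This is \eqref{eq:V}.

For irrational $\theta$ the poles of $s\mapsto Q_s$ are simple, and the product in \eqref{eq:pieri} vanishes for forbidden moves. So partial fractions give
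$$
Q_s=1-\kappa\sum_i\Big(\frac{W_i(\lambda)^2}{\ell_i+s}-\frac{W_i(\lambda-e_i)^2}{\ell_i-1+s}\Big).
$$
Since $\psi_s(\ell)=1-(s-1)/(\ell+s)$ and $\psi_s(-1)=0$, we get \eqref{eq:Q}. It extends to all $\theta\neq 1$ by continuity.
\end{proof}

We also record an elementary inequality. Extend $F\in\ell^2(\Lambda)$ by zero to all signatures. The triangle inequality, applied to the successive slices $\lambda_n=-1,0,1,\dots$, gives
\begin{equation}\label{eq:wall}
\sum_{\lambda_n<k}|F_\lambda|^2\le k^3\sum_\lambda\big(|F_{\lambda+\one}|-|F_\lambda|\big)^2,\qquad k=1,2,\dots
\end{equation}

\subsection{Introduction of the model measures}\hfill

\begin{definition}
A function $\phi:[0,\infty)\to\mathbb R$ is \emph{admissible with limit $t$} if $\phi(\ell)=t+O(1/(\ell+1))$ on $[0,\infty)$ and
$$
\rho(\ell):=\frac{\ell+\nu}{\ell+1}+\frac{\phi(\ell)}{(\ell+1)^2}=\frac{(\ell+\theta)^2-(\theta-1)^2+\phi(\ell)}{(\ell+1)^2}
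$$
is bounded below by a positive constant.
\end{definition}

Given such $\phi$, let $h$ solve $h(\ell+1)=\rho(\ell)h(\ell)$ with $h(\ell)\sim\ell^{\nu-1}$ as $\ell\to\infty$. Put $H_\phi(\lambda)=\prod_ih(\ell_i)$. For $w\in\D$, the \emph{model measure} $\PP_{\phi,w}$ is the probability measure on $\Lambda$ proportional to $H_\phi(\lambda)|J_\lambda(\mu_wy)|^2$. We normalize its partition function as
$$
u_\phi(w)=\prod_k|\mu_w'(y_k)|^{\theta(n-1)+\nu}\sum_{\lambda\in\Lambda}H_\phi(\lambda)|J_\lambda(\mu_wy)|^2 .
$$
By \eqref{eq:cauchy} and homogeneity, $J_\lambda(x)$ decays exponentially in $\sum_i\lambda_i$, locally uniformly in $x\in\D^n$. So these series can be differentiated term by term.

If $\phi,\tilde\phi$ have limits $t,\tilde t$, then summing $\log(\rho/\tilde\rho)=(t-\tilde t)(\ell+1)^{-2}+O((\ell+1)^{-3})$ gives
\begin{equation}\label{eq:compare}
H_\phi/H_{\tilde\phi}=\exp\big(-(t-\tilde t)G+O(S)\big).
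\end{equation}
Since $J_{\lambda+\one}=z_1\cdots z_nJ_\lambda$ and $\prod_k|\mu_w(y_k)|=|B(w)|$, we have the \emph{shift relation}
\begin{equation}\label{eq:shift}
\PP_{\phi,w}(\lambda+\one)=\tau(\lambda)\,\PP_{\phi,w}(\lambda),\qquad
\tau=|B(w)|^2\prod_i\rho(\ell_i)=|B(w)|^2\ee^{(\beta-2)G+O(S)}.
\end{equation}
In particular $\E_{\phi,w}\tau=\PP_{\phi,w}(\lambda_n\ge1)$. The next identity is the main tool of the paper.

\begin{prop}\label{prop:master}
Let $F\in\ell^2(\Lambda)$ be a unit vector proportional to $H_\phi(\lambda)^{1/2}J_\lambda(\mu_wy)$, and let $T=\A\big[\phi/((\ell+1)\sqrt\rho)\big]$. Then
\begin{equation}\label{eq:master}
(1-|w|^2)\frac{\partial_{\bar w}u_\phi}{u_\phi}=-\langle TF,F\rangle,\qquad
\frac{\LL u_\phi}{u_\phi}=\|TF\|^2+\E_{\phi,w}\CC[\phi].
\end{equation}
This also holds when $\phi$, and with it $\rho$ and $h$, depends on the row. Consequently
\begin{equation}\label{eq:sub}
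\E_{\phi,w}\CC[\phi]\le\LL\log u_\phi\le\|TF\|^2+\E_{\phi,w}\CC[\phi].
\end{equation}
\end{prop}

\begin{proof}
The map $\mu_v\circ\mu_w$ is $\mu_{w'}$ followed by a rotation, where $w'=\mu_w^{-1}(v)$, and $|J_\lambda|$ is rotation invariant. So, after replacing $y$ by $\mu_wy$, it is enough to work at $w=0$.

Let $d=\theta(n-1)+\nu$ and
$$
\delta_\lambda^w=J_\lambda(\mu_wy)\prod_k\Big(\frac{\sqrt{1-|w|^2}}{1-\bar wy_k}\Big)^d,\qquad\text{so that}\qquad u_\phi(w)=\|H_\phi^{1/2}\delta^w\|^2 .
$$
Along $w=\ee^{\ii\omega}\tanh s$ these weighted substitutions form a group in $s$, generated by $-\ee^{\ii\omega}\sum_k\partial_k+\ee^{-\ii\omega}\sum_k(y_k^2\partial_k+d\,y_k)$. By \eqref{eq:pieri} and \eqref{eq:sl2}, the two sums act on the sequence $\delta^0$ as $\A[\ell+1]^*$ and $\A[\ell+\nu]$. Conjugation by $H_\phi^{1/2}$ turns these operators into $X^*$ and $Y$, where
$$
X=\A[(\ell+1)\sqrt\rho],\qquad Y=\A[(\ell+\nu)/\sqrt\rho],\qquad X-Y=T.
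$$
Thus, omitting terms in $w^2$, $\bar w^2$ and of higher order, $H_\phi^{1/2}\delta^w$ is a constant multiple of
$$
F-wX^*F+\bar wYF-\tfrac12|w|^2(X^*Y+YX^*)F .
$$
In the squared norm of this vector, the coefficient of $\bar w$ is $-\langle TF,F\rangle$. The coefficient of $|w|^2$ is
$$
\|X^*F\|^2+\|YF\|^2-\re\langle(X^*Y+YX^*)F,F\rangle=\|(X-Y)F\|^2+\re\langle[X-Y,X^*]F,F\rangle .
$$
By Lemma~\ref{lem:comm}, $[T,X^*]=\CC[\phi]$, which proves \eqref{eq:master}. Then \eqref{eq:sub} follows from $|\langle TF,F\rangle|\le\|TF\|$.
\end{proof}

\subsection{The model measures: a particular case}\hfill

The constant $\phi\equiv t_*:=(\theta-1)^2$ is admissible, with $h=g^2$. We write $u_*$ for its partition function, and $\PP_*,\E_*$ for its measure at $w=0$. This is the measure attached to \eqref{eq:ens}. Indeed, by \eqref{eq:cauchy},
\begin{equation}\label{eq:Psi}
\Psi(z):=\mathrm{const}\cdot\prod_{j,k}(1-\bar y_kz_j)^{-\theta}=\sum_{\lambda\in\Lambda}\Psi_\lambda J_\lambda(z),\qquad
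\Psi_\lambda\propto\overline{J_\lambda(y)}\prod_ig(\ell_i).
\end{equation}
With the normalization $\|\Psi\|_n=1$, $|\Psi|^2$ is the density of \eqref{eq:ens} with respect to the C$\beta$E, and $|\Psi_\lambda|^2=\PP_*(\lambda)$.

\begin{prop}\label{prop:dict}
For the ensemble \eqref{eq:ens}--\eqref{eq:sigma},
\begin{gather}
\mathsf a_n=\mathsf b_n\,\E_*\prod_i\frac{\ell_i+\theta}{\ell_i+1},\qquad
\mathsf h_n=(n+1)\,\E_*\prod_i\frac{g(\ell_i+\theta)}{g(\ell_i)},\label{eq:ah}\\
\E|\chi(w)|^{\beta-2}=\frac{u_*(w)}{u_*(0)}\prod_k|1-w\bar y_k|^{\beta-2}.\label{eq:mom}
\end{gather}
\end{prop}

\begin{proof}
The first formula follows from $\E[z_1\cdots z_n]=\sum_\lambda\Psi_\lambda\overline{\Psi_{\lambda+\one}}$.

For the second, expand the partition functions with $k=n+1$ and $k=n$ particles by \eqref{eq:cauchy}. The C$\beta$E partition function is $\Gamma(1+\theta k)/\Gamma(1+\theta)^k$. So their ratio is the stated expectation multiplied by
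$$
\frac{\Gamma(1+\theta n+\theta)}{\Gamma(1+\theta n)\Gamma(1+\theta)}\cdot\frac{g(0)}{g(\theta n)}=n+1 .
$$

Finally, the sum in $u_*(w)$ is a constant multiple of $Z_n$ for the charges $\mu_wy$. In that integral substitute $z_j\to\mu_w(z_j)$ and use $|\mu_w(x)-\mu_w(x')|^2=|x-x'|^2|\mu_w'(x)\mu_w'(x')|$. The result is $u_*(w)/u_*(0)=\E\prod_j|\mu_w'(y_j)/\mu_w'(z_j)|^{\theta-1}$, which is \eqref{eq:mom}.
\end{proof}

If $I$ runs counterclockwise from $\zeta$ to $\zeta'$, then almost surely
\begin{equation}\label{eq:count}
N(I)=\frac{n|I|}{2\pi}-\frac1\pi\im\big(\log\chi(\zeta')-\log\chi(\zeta)\big).
\end{equation}
Parseval's identity therefore gives $\pi^2\mathcal V_n=\sum_{m\ge1}\Var(p_m)/m^2$, where $\Var p=\E|p-\E p|^2$.

\begin{prop}\label{prop:var}
For every $\beta>0$ we have $\pi^2\mathcal V_n\ge\E_*G$.
\end{prop}

\begin{proof}
Let $\Pi_-$ be the projection onto the span of the $J_\lambda$ with $\lambda_n<0$. Its kernel $\mathcal H$ is the closure of the symmetric polynomials. By \eqref{eq:pieri} and \eqref{eq:V}, $\|\Pi_-\bar p_1F\|^2=\langle VF,F\rangle$ for $F\in\mathcal H$. The operators
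$$
U_wF(z)=F(\mu_w^{-1}z)\prod_j\Big(\frac{\sqrt{1-|w|^2}}{1+\bar wz_j}\Big)^{\theta(n-1)+1}
$$
are unitary, by the change of variables just used. They preserve $\mathcal H$, and $U_w^{-1}=U_{-w}$, so they commute with $\Pi_-$. Also
\begin{equation}\label{eq:p1w}
U_w^{-1}p_1U_w=\sum_j\mu_w(z_j)=-nw+(1-|w|^2)\sum_{m\ge1}\bar w^{m-1}p_m .
\end{equation}

Let $\widehat G=\sum_i\sum_{m\ge1}(\ell_i+m)^{-2}\ge G$ and $f(w)=\langle\widehat GU_w\Psi,U_w\Psi\rangle$. By \eqref{eq:sl2}, $U_w$ agrees to second order at $w=0$ with $\exp(wX-\bar wX^*)$, where now $X=\A[\ell+1]$ acts on coefficient sequences. We have $[X,\widehat G]=-\A[1/(\ell+1)]$. Lemma~\ref{lem:comm} then gives $[X^*,[X,\widehat G]]=[X,[X^*,\widehat G]]=V$. Using the group property as in Proposition~\ref{prop:master}, we obtain at every $w$
$$
-\LL f(w)=\langle VU_w\Psi,U_w\Psi\rangle=(1-|w|^2)^2\Big\|\sum_{m\ge1}w^{m-1}\Pi_-\bar p_m\Psi\Big\|^2 .
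$$

Now let $|w|\to1$ with $n$ fixed. Then $|\langle z_1\cdots z_nU_w\Psi,U_w\Psi\rangle|=|\E\prod_j\mu_w(z_j)|\to1$ by dominated convergence. So the right side of \eqref{eq:wall} tends to zero for $F=U_w\Psi$. Since $\widehat G\le2n/(\lambda_n+1)$, it follows that $f(w)\to0$. Green's formula \eqref{eq:green} now yields
$$
\E_*\widehat G=f(0)=\sum_{m\ge1}\frac{\|\Pi_-\bar p_m\Psi\|^2}{m^2}.
$$
As $\Pi_-\Psi=0$, the $m$-th numerator is at most $\Var p_m$.
\end{proof}

\section{Asymptotic analysis of the model measures}\label{sec:asy}

From now on Assumption~\ref{as} is in force. Let $\Omega=\{|w|\le1-2K/n\}$. There is $q<1$ such that for $w\in\Omega$,
\begin{equation}\label{eq:B}
\sum_k\frac{1-|w|^2}{|1-w\bar y_k|^2}\asymp n,\qquad|\mu_w(y_k)|\ge\frac13,\qquad c\le|B(w)|\le q .
\end{equation}
The first bound follows by comparing the sum with the integral of the Poisson kernel. The second follows from $1-|w|\ge2(1-|y_k|)$. Together they give
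$$
-\log|B(w)|\asymp\sum_k\big(1-|\mu_w(y_k)|^2\big)=\sum_k\frac{(1-|w|^2)(1-|y_k|^2)}{|1-w\bar y_k|^2}\asymp1 .
$$
Only the last bound in \eqref{eq:B} is used in this section. We show that $G$ concentrates at a bounded value when $\beta>2$, and is almost as large as \eqref{eq:GS} allows when $\beta<2$.

\subsection{Asymptotics I: the case $\beta>2$}\hfill

Here $\nu>1$, so $\phi\equiv0$ is admissible. By \eqref{eq:master}, the real function $u_0$ is constant.

\begin{prop}\label{prop:high}
Let $\beta>2$ and $p\in\mathbb R$. Let $R$ be a function on $\Lambda$ with $R=p(\theta-1)G+O(S)$. Then for some $c>0$,
$$
\E_{0,w}\,\ee^R=|B(w)|^{-p}+O\big((n(1-|w|))^{-c}\big),\qquad w\in\Omega .
$$
\end{prop}

\begin{proof}
In this proof $\E$ and $\PP$ refer to $\PP_{0,w}$. With $f(\ell)=\log\frac{\ell+\nu}{\ell+1}>0$, set
$$
v(w)=-\E\log\tau=-\log|B(w)|^2-\E\sum_if(\ell_i).
$$
By \eqref{eq:B}, $\tau\ge c$ and $v\le C$ on $\Omega$. Since $\E\tau=\PP(\lambda_n\ge1)$ and $x-1-\log x\ge(\sqrt x-1)^2$,
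\begin{equation}\label{eq:vlow}
v\ge\E(\sqrt\tau-1)^2+\PP(\lambda_n=0)\ge0.
\end{equation}

\emph{Step 1: $v\lesssim\E S$.} On $\{\lambda_n\ge1\}$ put $\tau^-(\lambda)=\tau(\lambda-\one)$. Then $\log\tau^--\log\tau=O(S)$, so $-\log\tau\le1/\tau^--1+CS$. The shift relation gives $\E[1/\tau^-;\lambda_n\ge1]=1$. On $\{\lambda_n=0\}$ we have $-\log\tau\le C$ and $S\ge1$. Hence $v\le C\,\PP(\lambda_n=0)+C\,\E S\lesssim\E S$.

\emph{Step 2: $\LL v\gtrsim\E S$.} Multiplying $h$ by $\ee^{\varepsilon f}$ corresponds to the admissible function
$$
\phi_\varepsilon=(\ell+1)(\ell+\nu)\big(\ee^{\varepsilon(f(\ell+1)-f(\ell))}-1\big)=-\varepsilon\eta+O(\varepsilon^2),\qquad\eta=(\ell+1)(\ell+\nu)\big(f(\ell)-f(\ell+1)\big).
$$
Differentiate the second identity of \eqref{eq:master} at $\varepsilon=0$. The term $\|TF\|^2$ is of second order in $\varepsilon$, the function $u_0$ is constant, and $\log|B|$ is harmonic on $\Omega$. We get $\LL v=\E\,\CC[\eta]$.

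From $f(\ell)=\int_1^\nu\dd s/(\ell+s)$ we find
$$
\eta=\int_1^{\nu+1}\omega(s)\,\psi_s\,\dd s,\qquad\omega(s)=(\nu-s)\big(1_{[1,\nu]}(s)-1_{[2,\nu+1]}(s)\big).
$$
The function $\omega$ is nonnegative, and positive on $(1,\min(\nu,2))$. Now $\kappa<0$, so $Q_s=\prod_j(1-x_j)$ with $x_j=|\kappa|/((\ell_j+s)(\ell_j+s-1))$. For $j<n$ we have $\ell_j\ge\theta$, hence $x_j<1$. If $x_n\ge1$ then $Q_s\le0$, and otherwise $Q_s\le\ee^{-\sum x_j}$. In both cases $1-Q_s\ge1-\ee^{-cS}\gtrsim S$. By \eqref{eq:Q}, $\CC[\eta]\gtrsim S$.

\emph{Step 3.} We have shown that $\LL v\ge c_0v$ on $\Omega$ for some $c_0>0$. The function $v_\varepsilon=(n(1-|w|^2))^{-\varepsilon}$ satisfies $\LL v_\varepsilon\le\varepsilon(1+\varepsilon)v_\varepsilon\le c_0v_\varepsilon$ for small $\varepsilon>0$. On $\partial\Omega$ we have $v\le Cv_\varepsilon$. By the maximum principle, $v\le Cv_\varepsilon$ throughout $\Omega$.

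By \eqref{eq:wall} and \eqref{eq:vlow}, $\PP(\lambda_n<k)\le k^3v$. Iterating \eqref{eq:shift} gives $\E\prod_{m=0}^{k-1}\tau(\lambda+m\one)\le1$. Hence $\E\,\ee^{k(\beta-2)G}\le C_k$ for every $k$, and all moments of $G$ and $\tau$ are bounded. Since $S\le\min(C,G/(\lambda_n+1))$, we get $\E S\lesssim k^3v+1/k$ for all $k\ge1$, so $\E S\lesssim v^{1/4}$.

Finally $\ee^R=|B|^{-p}\tau^{p/2}\ee^{O(S)}$ by \eqref{eq:shift}. Therefore
$$
\big|\ee^R-|B|^{-p}\big|\lesssim\big(|\sqrt\tau-1|+S\big)\big(1+\tau^{|p|}\big),
$$
and the Cauchy--Schwarz inequality bounds the mean of the right side by $Cv^{1/8}$.
\end{proof}

\subsection{Asymptotics II: the case $\beta<2$}\hfill

Now $\kappa>0$ and $\nu<1$. The goal is the following estimate.

\begin{prop}\label{prop:low}
If $\beta<2$, then $\E_*\ee^{-pG}=n^{-p/\theta+o(1)}$ for every $p>0$.
\end{prop}

The function $0$ is not admissible when $\beta\le1$. As a reference we use instead $\phi^\circ=(\ell+1)1_{[0,2)}(\ell)$, which is admissible with limit $0$. For admissible $\phi$ put
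$$
\xi_j^\phi(w)=\PP_{\phi,w}(\lambda_{n-j}\ge1),\qquad j=0,1,\dots
$$
For $\phi^\circ$, only the boundedly many rows with $\theta(n-i)<2$ contribute to $T$ and $\CC$. Both are therefore bounded operators. If $\theta j\ge2$, both vanish on sequences supported on $\{\lambda_{n-j}=0\}$. So \eqref{eq:sub} gives
\begin{equation}\label{eq:ref}
\LL\log u_{\phi^\circ}\le C_0\,\xi_j^{\phi^\circ}\le C_0,\qquad\theta j\ge2 .
\end{equation}
We first show that the last row is empty with high probability, and then pass to the rows above it. For $0<\delta<1$ let $\Omega_\delta=\{|w|\le1-n^{\delta-1}\}$.

\begin{lemma}\label{lem:row}
Let $\phi$ be admissible with limit $t\ge0$. There is $c>0$ such that $\xi_0^\phi\lesssim n^{-c}$ on $\Omega_\delta$.
\end{lemma}

\begin{proof}
Fix $M\ge1$. With $q$ from \eqref{eq:B}, choose an integer $s\ge2$ such that $q\ee^{M/s}\le1$ and $q^s\le\frac12$. The function $\tilde\phi=Ms\psi_s$ satisfies $1\le\tilde\phi\le Ms$ and is admissible with limit $Ms$. By \eqref{eq:Q},
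$$
\CC[\tilde\phi]\ge\frac M2\,\Sigma,\qquad\Sigma:=\sum_j\frac{s^2}{(\ell_j+s)^2}.
$$
Suppose that $\Sigma(\lambda)<1/9$. Then $\lambda_n>2s$, and $\ell_i-m+1\ge(\ell_i+s)/3$ for $1\le m\le s$. For $\tilde\phi$ we have $\rho\le1+Ms/(\ell+1)^2$. So for $w\in\Omega$,
$$
\tau(\lambda-m\one)\le q^2\exp(9M\Sigma/s)\le q,\qquad1\le m\le s.
$$
By the shift relation, $\PP_{\tilde\phi,w}(\lambda)\le q^s\,\PP_{\tilde\phi,w}(\lambda-s\one)$. Thus $\PP_{\tilde\phi,w}(\Sigma<1/9)\le\frac12$. From \eqref{eq:sub} and \eqref{eq:ref},
$$
\LL\log(u_{\tilde\phi}/u_{\phi^\circ})\ge M/36-C_0\qquad\text{on }\Omega .
$$
By \eqref{eq:compare}, $u_{\tilde\phi}/u_{\phi^\circ}\asymp\E_{\phi^\circ,w}\ee^{-MsG}\le1$. For $w\in\Omega_\delta$, the disc $\mu_w^{-1}\{|z|\le1-n^{-\delta/2}\}$ lies in $\Omega$. Green's formula on that disc gives
$$
\E_{\phi^\circ,w}\ee^{-MsG}\lesssim n^{-(M/36-C_0)\delta/2}.
$$
By \eqref{eq:GS} and \eqref{eq:compare}, $\PP_{\phi,w}\lesssim n^{t/\theta}\PP_{\phi^\circ,w}$. Since $C_0$ does not depend on $M$, we can fix $M$ so large that $\E_{\phi,w}\ee^{-MsG}\lesssim1/n$. Then \eqref{eq:shift} and Jensen's inequality give $\xi_0^\phi\lesssim\E_{\phi,w}\ee^{-(2-\beta)G}\lesssim n^{-(2-\beta)/(Ms)}$.
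\end{proof}

\begin{lemma}\label{lem:rows}
Let $\phi$ be admissible with limit $t\ge0$, and let $r=1-n^{\delta-1}$. For every fixed $j$ we have $\int\xi_j^\phi\,\dd\gamma_r=O(1)$.
\end{lemma}

\begin{proof}
Write $u=u_\phi$ and $\xi_j=\xi_j^\phi$. We claim that
\begin{equation}\label{eq:obs}
\LL\xi_j\ge c\,\xi_{j+1}-C(\log n)^2\sqrt{\xi_j}.
\end{equation}
The part of $T$ coming from row $i$ is a weighted shift of norm $O(1/(n-i+1))$, so $\|T\|\lesssim\log n$. Likewise $\CC[\phi]=tV+\CC[\phi-t]=O(\log n)$. By \eqref{eq:master},
\begin{equation}\label{eq:crude}
(1-|w|^2)|\nabla u|\lesssim u\log n,\qquad|\LL u|\lesssim u(\log n)^2 .
\end{equation}

In row $n-j$ only, multiply $\rho(\theta j)$ by $4$. Call the resulting objects $\phi'$, $T'$, $u'$. Let $\Pi$ be the projection onto sequences supported on $\{\lambda_{n-j}\ge1\}$, so that $\|\Pi F\|^2=\xi_j$, and put $F'=F+\Pi F$. Then $4u'=u+3u\xi_j$. Subtracting the identities \eqref{eq:master} for $\phi$ from those for $\phi'$ gives
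\begin{align*}
3(1-|w|^2)\,\partial_{\bar w}(u\xi_j)/u&=\langle TF,F\rangle-\langle T'F',F'\rangle,\\
3\LL(u\xi_j)/u&=\|T'F'\|^2-\|TF\|^2+\langle\CC[\phi']F',F'\rangle-\langle\CC[\phi]F,F\rangle .
\end{align*}
The operator $T'-T$ is bounded and vanishes on the kernel of $\Pi$. Hence $\|T'F'-TF\|\lesssim\sqrt{\xi_j}\log n$.

The function $\CC[\phi'-\phi]$ is bounded, and it is nonnegative on $\{\lambda_{n-j}=0\}$. On the event $\{\lambda_{n-j}=0,\ \lambda_{n-j-1}\ge1\}$ it is at least $c$, because $W_{n-j}\ge1$ there. This event has probability $\xi_{j+1}-\xi_j$.

So the right side of the first line is $O(\sqrt{\xi_j}\log n)$, and that of the second is at least $c\,\xi_{j+1}-C(\log n)^2\sqrt{\xi_j}$. The product rule and \eqref{eq:crude} give \eqref{eq:obs}.

We now prove by induction on $j$ the following statement: for each $\delta$ there is $c>0$ such that the hyperbolic-area integral of $\xi_j$ over any hyperbolic unit disc centered in $\Omega_\delta$ is $O(n^{-c})$. For $j=0$ this follows from Lemma~\ref{lem:row} with $\delta/2$. For the induction step, integrate \eqref{eq:obs} against a smooth cutoff that equals $1$ on the disc and is supported in the concentric disc of radius $2$. Move $\LL$ onto the cutoff and apply the Cauchy--Schwarz inequality. The larger disc is covered by boundedly many unit discs centered in $\Omega_{\delta/2}$, so the statement for $j+1$ follows.

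The measure $\gamma_r$ has mass $O(1)$ on $\{|w|\le\frac12\}$. Elsewhere its density with respect to hyperbolic area is $O(1-|w|)$, and $1-|w|$ varies by a bounded factor on hyperbolic unit discs. Hence $\int\xi_j\,\dd\gamma_r\lesssim1+n^{-c}\log n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Every constant $t\ge t_*$ is admissible. Fix $j$ with $\theta j\ge2$. On $\{\lambda_{n-j}=0\}$, formula \eqref{eq:V} gives
$$
V\ge\prod_{k=1}^j\Big(1+\frac\kappa{\theta k(\theta k+1)}\Big)=\frac{j+1}{\theta j+1}.
$$
So by \eqref{eq:sub} and \eqref{eq:ref},
$$
\LL\log\frac{u_t}{u_{\phi^\circ}}\ge t\,\frac{j+1}{\theta j+1}\,\big(1-\xi_j^t\big)-C_0\,\xi_j^{\phi^\circ}.
$$
Integrate against $\gamma_r$ with $r=1-n^{\delta-1}$. Using Lemma~\ref{lem:rows}, \eqref{eq:green} and $u_t\lesssim u_{\phi^\circ}$, we get
$$
\log\frac{u_t(0)}{u_{\phi^\circ}(0)}\le-t\,\frac{j+1}{\theta j+1}(1-\delta)\log n+O(1).
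$$
Here $j$ is arbitrarily large and $\delta$ is arbitrarily small. In the other direction, \eqref{eq:GS} and \eqref{eq:compare} give $u_t/u_{\phi^\circ}\gtrsim n^{-t/\theta}$. Thus $u_t(0)/u_{\phi^\circ}(0)=n^{-t/\theta+o(1)}$. It remains to note that $\E_*\ee^{-pG}\asymp u_{t_*+p}(0)/u_{t_*}(0)$.
\end{proof}

\section{Consequences of the asymptotic analysis}\label{sec:cons}

\subsection{The characteristic polynomial: proof of Theorem~\ref{thm:char}}\hfill

By \eqref{eq:compare}, Proposition~\ref{prop:high} applies to $\ee^R=H_{t_*}/H_0$ with $p=1-\theta$. Writing $\epsilon(w)=(n(1-|w|))^{-c}$, we get $u_*/u_0=|B|^{\theta-1}+O(\epsilon)$ on $\Omega$.

Consider the random analytic function $\Phi=(\chi/\mathsf D)^{\theta-1}$ on $\Omega$. We have $|\mathsf D(w)|^2=|B(w)/B(0)|\prod_k|1-w\bar y_k|^2$, and $u_0$ is constant. So \eqref{eq:mom} becomes
$$
\E|\Phi(w)|^2=1+O(\epsilon(w)),\qquad w\in\Omega .
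$$
Let $|w|\le1-4K/n$. The circle with center $w$ and radius $\varrho=(1-|w|)/2$ lies in $\Omega$. By Parseval's identity, the mean of $|\Phi|^2$ on this circle is at least $|\Phi(w)|^2+\varrho^2|\Phi'(w)|^2$. This gives the first of the bounds
\begin{equation}\label{eq:Phi}
(1-|w|)^2\,\E|\Phi'(w)|^2\lesssim\epsilon(w),\qquad\E\sup_{0\le s\le1}|\Phi(sw)-1|^2\lesssim\epsilon(w).
\end{equation}
The second follows by integrating along the radius from $\Phi(0)=1$ and using Minkowski's inequality. It contains the estimate of the theorem.

By Cauchy's formula, $\sup_{|w|\le1/4}|\Phi-1|\to0$ in probability. Hence each Taylor coefficient of $\log\chi-\log\mathsf D$ tends to zero in probability. As $\log\chi(w)=-\sum_m\bar p_mw^m/m$, the claim on linear statistics follows. \qed

\subsection{Counting statistics: proof of Theorem~\ref{thm:main}}\hfill

(i) By Jensen's inequality and Proposition~\ref{prop:low},
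$$
\E_*G\ge-\log\E_*\ee^{-G}=(2/\beta+o(1))\log n.
$$
Now apply Proposition~\ref{prop:var}.

(ii) Let $\theta=1$, so that $g\equiv1$ and $\kappa=0$. By \eqref{eq:pieri} and \eqref{eq:Psi}, the projection of $\bar p_1\Psi$ onto $\mathcal H$ is $\overline{p_1(y)}\,\Psi$. Hence $\Var p_1=\E_*V=\PP_*(\lambda_n=0)=1-|B(0)|^2$. The change of variables in Proposition~\ref{prop:dict} shows that the points $\mu_w(z_j)$ form the ensemble with charges $\mu_wy$. Therefore $\Var\sum_j\mu_w(z_j)=1-|B(w)|^2$. Integrating against $\gamma_1$ and using \eqref{eq:p1w} gives $\sum_m\Var(p_m)/m^2=\int(1-|B|^2)\,\dd\gamma_1$, which is the stated formula. For \eqref{eq:per}, insert $1-|B|^2=(1-a^2)(1-|w|^{2n})/|1-aw^n|^2$.

(iii) Let $\zeta\in\T$ and $w=r\zeta$, where $r=1-C_1/n$. By \eqref{eq:Phi}, we can fix $C_1\ge4K$ so large that with probability at least $3/4$ both $\sup_{s\le1}|\Phi(sw)-1|\le\frac12$ and $(1-r)|\Phi'(w)|\le1$. On this event
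\begin{equation}\label{eq:good}
\log\chi(w)=\log\mathsf D(w)+O(1),\qquad\frac{\chi'}\chi(w)=\frac{\mathsf D'}{\mathsf D}(w)+O(n).
\end{equation}

To pass from $w$ to $\zeta$, put $x_j=(\zeta-w)\bar z_j/(1-w\bar z_j)$. Then $|x_j|\le1$ and $1-\zeta\bar z_j=(1-w\bar z_j)(1-x_j)$. Since $|\im(\log(1-x)+x)|\lesssim|x|^2$ for $|x|\le1$, $x\ne1$,
$$
\im\log\chi(\zeta)=\im\Big(\log\chi(w)+(\zeta-w)\frac{\chi'}\chi(w)\Big)+O\Big(\sum_j|x_j|^2\Big).
$$
Moreover,
\begin{gather*}
\sum_j|x_j|^2=\frac{1-r}{1+r}\Big(n-2\re\frac{w\chi'(w)}{\chi(w)}\Big),\\
n-2\re\frac{w\mathsf D'(w)}{\mathsf D(w)}=\frac12\sum_k\Big(\frac{1-|wy_k|^2}{|1-w\bar y_k|^2}+\frac{|y_k|^2-|w|^2}{|y_k-w|^2}\Big)=O(n),
\end{gather*}
where the last bound comes from \eqref{eq:B}. So on the event \eqref{eq:good}, $\sum_j|x_j|^2=O(1)$, and $\im\log\chi(\zeta)$ is within $O(1)$ of a deterministic number.

Apply this at both endpoints of $I$. By \eqref{eq:count}, with probability at least $\frac12$ the variable $N(I)$ lies in a deterministic interval of bounded length. Thus $\mathsf p(k)=\PP(N(I)=k)$ has maximum $\mathsf p(k_0)\ge c_1$, where $c_1>0$ is independent of $n$ and $I$.

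By Lemma~\ref{lem:lc}, $\mathsf p$ is log-concave, and so unimodal. With $m=\lceil2/c_1\rceil$ we get $\mathsf p(k_0\pm m)\le1/m\le\mathsf p(k_0)/2$. Log-concavity then gives $\mathsf p(k_0\pm k)\le2^{1-k/m}$ for all $k\ge0$. In particular $\E N(I)=k_0+O(1)$, and the tail bound follows for large $n$. For bounded $n$ it is trivial. \qed

\subsection{Recurrence coefficients and norming constants: proof of Theorem~\ref{thm:rec}}\hfill

For $\beta=2$ both products in \eqref{eq:ah} equal $1$. In general, Stirling's formula gives
$$
\prod_i\frac{\ell_i+\theta}{\ell_i+1}=\ee^{(\theta-1)G+O(S)},\qquad\prod_i\frac{g(\ell_i+\theta)}{g(\ell_i)}=\ee^{\theta(\theta-1)G+O(S)}.
$$
Also $\mathsf b_n=|B(0)|\asymp1$. For $\beta<2$, Proposition~\ref{prop:low} gives $\mathsf a_n=n^{(\theta-1)/\theta+o(1)}$ and $\mathsf h_n=n^{\theta+o(1)}$.

For $\beta>2$ and $R=p(\theta-1)G+O(S)$, we apply Proposition~\ref{prop:high} twice at $w=0$:
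$$
\E_*\ee^R=\frac{\E_{0,0}[\ee^RH_{t_*}/H_0]}{\E_{0,0}[H_{t_*}/H_0]}=\mathsf b_n^{-p}+O(n^{-c}).
$$
The choices $p=1$ and $p=\theta$ complete the proof. \qed

\appendix
\section{Log-concavity of the number of particles}\label{app}

The following argument adapts one used by Sheffield for random surfaces \cite[Section~8.2]{Sheffield}.

\begin{lemma}\label{lem:lc}
Let $\beta>0$, let $\sigma_n$ be positive and continuous, and let $I$ be an arc with $0<|I|<2\pi$. Then $\mathsf p(k)=\PP(N(I)=k)$ is positive for $0\le k\le n$, and $\mathsf p(k-1)\mathsf p(k+1)\le\mathsf p(k)^2$.
\end{lemma}

\begin{proof}
Positivity is clear. Extend each $x\in\mathbb R^n$ by $x_{j+n}=x_j+2\pi$, and put
$$
f(x)=\prod_{1\le i<j\le n}1_{\{0<x_j-x_i<2\pi\}}\Big|\sin\frac{x_j-x_i}2\Big|^\beta\ \prod_{j=1}^n\sigma_n(\ee^{\ii x_j}).
$$
Each pair factor is a log-concave function of $x_j-x_i$. Hence $f(x)f(x')\le f(x\vee x')f(x\wedge x')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

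Let $I$ correspond to the angles $(\alpha,\alpha')$, and set
$$
E_{i,j}=\{x:\ x_i<\alpha<x_{i+1},\ x_j<\alpha'<x_{j+1}\}.
$$
For a given $i$, almost every configuration has exactly one increasing lift with $x_i<\alpha<x_{i+1}$. Shifting the labels preserves $f$ and Lebesgue measure. So $\int_{E_{i,j}}f$ equals $\mathsf p(j-i)$ times a constant independent of $i,j$.

If $x\in E_{0,k+1}$ and $x'\in E_{1,k}$ are increasing, then $x\vee x'\in E_{0,k}$ and $x\wedge x'\in E_{1,k+1}$. The four functions theorem \cite[Theorem~2.1]{KR} states that nonnegative functions on $\mathbb R^n$ with $f_1(x)f_2(x')\le f_3(x\vee x')f_4(x\wedge x')$ satisfy $\int f_1\int f_2\le\int f_3\int f_4$. Applying it to the restrictions of $f$ to these four sets proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Assiotis} T.~Assiotis, \emph{BKT transition for $\mathsf{Sine}_\beta$}, arXiv:2610.13484.
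\bibitem{Bulgadaev} S.~A.~Bulgadaev, \emph{Phase diagram of a dissipative quantum system}, JETP Lett. 39 (1984).
\bibitem{CACSS} C.~E.~Candido, V.~Alves, T.~Chouteau, C.~F.~Santos and G.~L.~F.~Silva, \emph{Deformations of OP ensembles in a bulk critical scaling}, arXiv preprint, June 2025.
\bibitem{CG} T.~Claeys and G.~Glesner, \emph{Determinantal point processes conditioned on randomly incomplete configurations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023).
\bibitem{DD} R.~Daviet and N.~Dupuis, \emph{Nature of the Schmid transition in a resistively shunted Josephson junction}, Phys. Rev. B 108 (2023), 184514.
\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990).
\bibitem{F84} P.~J.~Forrester, \emph{Analogues between a quantum many body problem and the log-gas}, J. Phys. A 17 (1984), 2059--2067.
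\bibitem{F89} P.~J.~Forrester, \emph{Exact results for correlations in a two-component log-gas}, J. Stat. Phys. 54 (1989).
\bibitem{Garban} C.~Garban, \emph{Invisibility of the integers for the discrete Gaussian chain via a Caffarelli--Silvestre extension of the discrete fractional Laplacian}, arXiv:2312.04536.
\bibitem{GS} P.~Ghosal and G.~L.~F.~Silva, \emph{Universality for multiplicative statistics of Hermitian random matrices and the integro-differential Painlev\'e II equation}, Comm. Math. Phys. 397 (2023).
\bibitem{Gorbunov} S.~M.~Gorbunov, \emph{Gessel-type expansion for the circular $\beta$-ensemble and central limit theorem for the sine-$\beta$ process for $\beta\le2$}, arXiv:2510.15172.
\bibitem{JM} T.~Jiang and S.~Matsumoto, \emph{Moments of traces of circular beta-ensembles}, Ann. Probab. 43 (2015).
\bibitem{KR} S.~Karlin and Y.~Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I}, J. Multivariate Anal. 10 (1980).
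\bibitem{Kerov} S.~V.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. 34 (2000).
\bibitem{Killip} R.~Killip, \emph{Gaussian fluctuations for $\beta$ ensembles}, Int. Math. Res. Not. (2008).
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MSZ} L.~Molag, G.~L.~F.~Silva and L.~Zhang, \emph{Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles}, arXiv:2602.18113.
\bibitem{Okounkov} A.~Okounkov, \emph{$SL(2)$ and $z$-measures}, in Random matrix models and their applications, MSRI Publ. 40, 2001.
\bibitem{PBM} N.~Paris, O.~Bouverot-Dupuis and C.~Mora, \emph{A discrete realization of the boundary sine-Gordon model and the Schmid transition}, arXiv:2611.14637.
\bibitem{Schmid} A.~Schmid, \emph{Diffusion and localization in a dissipative quantum system}, Phys. Rev. Lett. 51 (1983), 1506.
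\bibitem{Sheffield} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).
\end{thebibliography}
\end{document}
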